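\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sgn}{sgn}

\title{Intermittency of all orders and exact weak-noise asymptotics\\ for the stochastic heat equation with L\'evy noise}
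\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the stochastic heat equation on $\R^d$ with a centered L\'evy white noise and a Lipschitz coefficient satisfying $|\si(x)|\ge L_\si|x|$ is intermittent of every order $p>1$ for which the moments exist. This holds in all dimensions, for all noise intensities and for jumps of either sign. For the linear equation in dimension $d\ge2$ we also find the exact exponential rate at which the moment Lyapunov exponents and the intermittency fronts vanish with the noise intensity. The rate is the explosion time of a coalescence equation of Derrida--Retaux type. After normalization, it equals $\pi/2$ if $d\ge3$ and the Euler--Gompertz constant $0.5963\ldots$ if $d=2$.
\end{abstract}

\noindent\emph{AMS 2020 Subject Classifications:} 60H15, 37H15, 60G51.

\noindent\emph{Keywords:} Derrida--Retaux equation; intermittency; intermittency fronts; L\'evy noise; moment Lyapunov exponents; stochastic heat equation.

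\section{Introduction}

Let $\kappa,\eps>0$, let $\si$ be Lipschitz continuous and let $f$ be bounded and measurable. The subject of this paper is the equation
\begin{equation}\label{SHE}
\partial_tY=\frac\kappa2\Delta Y+\eps\si(Y)\dot\Lambda\quad\text{on }(0,\infty)\times\R^d,\qquad Y(0,\cdot)=f,
\end{equation}
driven by a centered L\'evy white noise
\[
\Lambda(\dd t,\dd x)=\rho\,W(\dd t,\dd x)+\int_\R z\,(\mu-\nu)(\dd t,\dd x,\dd z).
\]
Here $W$ is a Gaussian white noise and $\mu$ is an independent Poisson measure with intensity $\nu=\dd t\,\dd x\,\la(\dd z)$, where $\la$ is a L\'evy measure. Put
\[
q=1+\frac2d,\qquad m_\la(p)=\Big(\int_\R|z|^p\,\la(\dd z)\Big)^{1/p}.
\]
We always assume that $\Lambda$ is not identically zero, that $m_\la(p_*)<\infty$ for some $p_*\in(1,q)$, and that $\rho=0$ if $p_*<2$. By \cite{SLB} and \cite[Proposition~2.3]{CK}, there is then a unique predictable $Y$, bounded in $L^{p_*}$ on bounded time intervals, such that
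\[
Y=Y_0+\eps\,g\circledast\si(Y),\qquad (g\circledast\Phi)(t,x)=\int_0^t\!\!\int_{\R^d}g(t-s,x-y)\Phi(s,y)\,\Lambda(\dd s,\dd y),
\]
where $g(t,x)=(2\pi\kappa t)^{-d/2}e^{-|x|^2/(2\kappa t)}$ and $Y_0(t,\cdot)=g(t,\cdot)*f$. We use the terminology of \cite{CK}.

\begin{definition}
The \emph{moment Lyapunov exponents} of $Y$ are
\[
\un\ga(p)=\liminf_{t\to\infty}\frac1t\inf_x\log\E|Y(t,x)|^p,\qquad
\ov\ga(p)=\limsup_{t\to\infty}\frac1t\sup_x\log\E|Y(t,x)|^p .
\]
With $S_p(\alpha)=\limsup_{t\to\infty}t^{-1}\sup_{|x|\ge\alpha t}\log\E|Y(t,x)|^p$, the \emph{intermittency fronts} are
\[
\un\la(p)=\sup\{\alpha>0:S_p(\alpha)>0\},\qquad \ov\la(p)=\inf\{\alpha>0:S_p(\alpha)<0\},
\]
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The solution is \emph{weakly intermittent of order $p$} if $0<\un\ga(p)\le\ov\ga(p)<\infty$. It has a \emph{linear intermittency front of order $p$} if $0<\un\la(p)\le\ov\la(p)<\infty$.
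\end{definition}

The exponents and the fronts are studied under different conditions:
\begin{itemize}
\item[(F1)] $\inf_xf(x)>0$.
\item[(F2)] $f\ge0$ is positive on a set of positive measure, $f(x)=O(e^{-c|x|})$ for some $c>0$, and $\si(0)=0$.
\end{itemize}
Lower bounds require in addition that $L_\si=\inf_{x\ne0}|\si(x)/x|$ be positive.

\subsection*{Review of literature}

Chong and Kevei \cite{CK} proved that $\ov\ga(p)$ and $\ov\la(p)$ are finite for $p\le p_*$. For noises with jumps and $\int_{|z|>1}|z|^q\,\la(\dd z)<\infty$, they obtained positive lower bounds for all $p\in(1,3)$ in dimension one. For $d\ge2$ their lower bounds need $p$ close to $q$, or small $\kappa$, or large $\eps L_\si$, and they asked whether these restrictions can be removed. The same alternative appears in the work of Shiozawa and Wang \cite{SW} on the fractional Laplacian.

Berger, Chong and Lacoin \cite{BCL} answered the question on Lyapunov exponents for the linear equation with positive jumps. They proved the stronger property that moments of order less than one decay exponentially, by an argument that uses linearity and the positivity of the solution. For light-tailed noise and $d\ge2$, their estimates give the Lyapunov exponents on a doubly logarithmic scale, namely $\log|\log\ga(p)|\sim q\log(1/\eps)$ as $\eps\to0$.

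For Gaussian noise in $d=1$, the non-integer moments of the linear equation were determined in \cite{DT}, and comparison theorems between nonlinear equations can be found in \cite{ChenKim}. For the planar lattice polymer, sharp weak-disorder asymptotics are proved in \cite{BL,BN}.

\subsection*{Summary of results}

Theorem~\ref{all} settles the question of \cite{CK} in full: $\un\ga(p)$ and $\un\la(p)$ are positive for all $p>1$, with no restriction on $d$, $\kappa$, $\eps$ or the signs of the jumps, and for nonlinear $\si$.

Our main result, Theorem~\ref{main}, concerns small $\eps$ under the condition
\begin{equation}\label{W}
d\ge2\quad\text{and}\quad0<m_\la(q)<\infty.
\end{equation}
Define
\begin{equation}\label{A}
A=\frac{\eps^q\,m_\la(q)^q}{2\pi\kappa\,q^{d/2}},\qquad
s_2=\int_0^\infty\frac{e^{-r}}{1+r}\,\dd r=0.5963\ldots,\qquad s_d=\frac\pi2\quad(d\ge3).
\end{equation}
For $\si(x)=x$ and every $p\in(1,q)$, both Lyapunov exponents are $\exp(-(s_d+o(1))/A)$, and both fronts are $\exp(-(s_d/2+o(1))/A)$. For nonlinear $\si$ the logarithms are still of exact order $-1/A$. This sharpens the estimate of \cite{BCL} for $p>1$ to an exact constant, also when there are negative jumps.

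The proofs rest on the following picture. In the chaos expansion of $Y$, a time gap of length $e^{u/A}$ between two jumps contributes the measure $\dd u$ to the $q$th moment. On this scale, sums of gaps become maxima. Counting the chains of jumps that matter then leads to the equation $\partial_sP=\partial_yP+P*P$, with an extra term if $d=2$. This equation and its exponential solutions were introduced by Derrida and Retaux \cite{DR} in a toy model of depinning; see also \cite{CDDS,HMP}. The solution that occurs here explodes at time $s_d$.

Before the explosion, a high power of the stochastic convolution is a contraction. To prove this we split the integration variables into an $L^p$-group and an $L^2$-group, as is done in \cite{BCL}, but we must avoid losing a constant factor per variable. After the explosion, we bound $Y$ from below by pairing it with multiple integrals over chains. These test variables are inspired by the changes of measure in \cite{Lac,BL,BCL}. Using them through duality makes positivity unnecessary, and a thinning of the noise deals with the nonlinearity.

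The letter $C$ denotes positive constants that may change from line to line and never depend on $\eps$.

\section{Intermittency upper bounds}\label{S2}

Let $\|\Phi\|_{p,\beta,c}=\sup_{t>0,\,x\in\R^d}e^{-\beta t+c|x|}\|\Phi(t,x)\|_p$ and $\cT\Phi=\eps\,g\circledast\Phi$. For $d\ge2$, $p\in[p_*,q)$ and $\beta>\kappa c^2d/2$, the stochastic Young inequality \cite[Proposition~2.1]{CK} states that
\begin{equation}\label{Young}
\|\cT\Phi\|_{p,\beta,c}^p\le C\eps^pm_\la(p)^p\,\Gamma\big(\tfrac d2(q-p)\big)\big(\beta-\tfrac12\kappa c^2d\big)^{-\frac d2(q-p)}\|\Phi\|_{p,\beta,c}^p
\end{equation}
for predictable $\Phi$, with $C$ depending only on $d$, $\kappa$ and $p_*$. To reach the constant $s_d$ we estimate many convolutions at once.

\begin{proposition}[Iterated Young inequality]\label{block}
Assume \eqref{W} and let $0<s'<s_d$. There are $\theta>0$ and $N\in\mathbb N$ such that, for all small $\eps$,
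\[
\|\cT^N\Phi\|_{p,\beta,c}\le\tfrac12\|\Phi\|_{p,\beta,c}
\]
whenever $\Phi$ is predictable, $p=q-2\theta A/d$, $\beta=e^{-s'/A}$ and $0\le c\le\sqrt{\beta/(\kappa d)}$.
\end{proposition}

\begin{theorem}[Upper bounds for weak noise]\label{upper}
Assume \eqref{W} and (F1), and let $p\in(1,q)$. Then $\limsup_{\eps\to0}A\log\ov\ga(p)$ is negative, and it is at most $-s_d$ if $\si(x)=x$. Under (F2) instead of (F1), the same holds with $\ov\la(p)^2$ in place of $\ov\ga(p)$.
\end{theorem}

\section{Intermittency lower bounds}\label{S3}

\begin{theorem}[Intermittency of all orders]\label{all}
Let $d\ge1$, $\kappa,\eps>0$ and $L_\si>0$. For every $p>1$ we have $\un\ga(p)>0$ under (F1) and $\un\la(p)>0$ under (F2).
\end{theorem}

Together with \cite[Theorem~2.4]{CK}, this yields weak intermittency and a linear front of every order $p\in(1,p_*]$. If $\int_{|z|>1}|z|^q\,\la(\dd z)<\infty$, then $p_*$ may be taken arbitrarily close to $q$, so the whole interval $(1,q)$ is covered. The theorem includes Gaussian noise in dimension one with $p\in(1,2)$.

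\begin{theorem}[Lower bounds for weak noise]\label{lower}
Assume \eqref{W}, (F1) and $L_\si>0$, and let $p>1$. Put $K_\si=1$ if $\si(x)=x$, and $K_\si=2^{1-q}L_\si^q$ otherwise. Then
\[
\liminf_{\eps\to0}A\log\un\ga(p)\ge-s_d/K_\si .
\]
Under (F2) instead of (F1), the same holds with $\un\la(p)^2$ in place of $\un\ga(p)$.
\end{theorem}

\section{Asymptotics of intermittency exponents}\label{S4}

\begin{theorem}[Weak-noise asymptotics]\label{main}
Assume \eqref{W} and let $p\in(1,q)$.
\begin{enumerate}
\item Let $\si(x)=x$. Under (F1),
\[
\lim_{\eps\to0}\eps^q\log\un\ga(p)=\lim_{\eps\to0}\eps^q\log\ov\ga(p)=
\begin{cases}-4\pi\kappa\,s_2/m_\la(2)^2,&d=2,\\[2pt]-\pi^2\kappa\,q^{d/2}/m_\la(q)^q,&d\ge3.\end{cases}
\]
Under (F2), both $\eps^q\log\un\la(p)$ and $\eps^q\log\ov\la(p)$ converge to one half of this value.
\item Let $\si$ be any Lipschitz function with $L_\si>0$. There is $C>1$ such that, for small $\eps$, the interval $[\exp(-C\eps^{-q}),\exp(-C^{-1}\eps^{-q})]$ contains $\un\ga(p)$ and $\ov\ga(p)$ under (F1), and $\un\la(p)$ and $\ov\la(p)$ under (F2).
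\end{enumerate}
\end{theorem}

\begin{remark}
The limit does not depend on $p$, and it depends on the noise only through $m_\la(q)$. If $d=2$ and the heat kernel is cut off at times below $1$, the second moment starts to grow on the time scale $e^{1/A}$. The lattice results \cite{BL,BN} correspond to this constant $1$. The inequality $s_2<1$ measures the effect of jumps that are very close to each other.
\end{remark}

\begin{remark}
We do not identify the constant for nonlinear $\si$, and we do not consider the moments of order $p<1$ studied in \cite{BCL}.
\end{remark}

\section{Proofs}

\subsection{Chains and the coalescence equation}

An \emph{$n$-chain} is a sequence $\xi=(\xi_1,\dots,\xi_n)$ of points $\xi_i=(t_i,x_i,z_i)$ with $t_1<\dots<t_n$. We write $\dd\nu$ for the product measure on chains and $I(\cdot)$ for the iterated It\^o integral with respect to $\tilde\mu=\mu-\nu$. The \emph{weight} of a nonempty chain is
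\[
w(\xi)=\prod_{i=1}^n\eps|z_i|\prod_{i=1}^{n-1}g(t_{i+1}-t_i,x_{i+1}-x_i).
\]

We first study a logarithmic version of these weights. For $u\in\R^{n-1}$ and a nonempty set $S=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$, define
\[
G_S(u)=-\sum_{j=1}^{k-1}\max\{u_i:i_j\le i<i_{j+1}\},\qquad G=\max_SG_S,\qquad G^\circ=\max_{S\ni1}G_S .
\]
Let $s\ge0$. If $d\ge3$, let $\Omega_n(s)$, respectively $\Omega_n^\circ(s)$, consist of those $u\in(-\infty,s)^{n-1}$ for which $\{1,\dots,n\}$ is the only maximizer in $G$, respectively $G^\circ$. Ties with the full set occur only on a null set. If $d=2$, let both sets be all of $(-\infty,s)^{n-1}$. Lebesgue measure on $\R^0$ is the unit mass.

Let $P_n(s,\cdot)$ be the density on $(0,\infty)$ of the image of Lebesgue measure on $\Omega_n(s)$ under $G-s$. Let $V_n(s)$ be the measure of $\{u\in\Omega_n(s):G(u)\le s\}$ if $d=2$, and $V_n=0$ if $d\ge3$. Finally, for $\theta>0$ put $Z_n(s)=\int_{\Omega^\circ_n(s)}e^{-\theta G^\circ(u)}\,\dd u$.

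\begin{lemma}\label{DRlem}
Let $d\ge2$.
\begin{enumerate}
\item If $s<s_d$, there are $\theta>0$ and $\zeta>1$ such that $\sum_n\zeta^nZ_n(s)<\infty$.
\item If $s>s_d$, then $\sup_nV_n(s)=\infty$ for $d=2$, and $\sup_n\inf_{y>0}P_n(s,y)=\infty$ for $d\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $u_i$ are negative, the full set is the only maximizer. Hence $Z_n(0)=\theta^{1-n}$, and $P_n(0,y)=y^{n-2}/(n-2)!$ and $V_n(0)=0$ for $n\ge2$. Also $P_1=0$, and $V_1=1$ if $d=2$.

Otherwise write $u=(u',r,u'')$, where $r>0$ is the largest coordinate, and put $y'=G(u')-r$ and $y''=G(u'')-r$. A set $S$ that meets both sides of this gap pays $r$ exactly once. Therefore
\[
G(u)-r=\max\{y'+y'',y',y''\},\qquad (G(u)-r)_+=y'_++y''_+,\qquad G^\circ(u)=G^\circ(u')+y''_+ .
\]
The full set is the only maximizer in $G(u)$ if and only if the same is true in $G(u')$ and $G(u'')$, and $y',y''>0$. It is the only maximizer in $G^\circ(u)$ if and only if the same is true in $G^\circ(u')$ and $G(u'')$, and $y''>0$. Integrating over $r$ and summing over its position, we find
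\begin{align*}
P_n(s,y)&=P_n(0,y+s)+\int_0^s\sum_{i+j=n}(P_i*P_j+2V_iP_j)(r,y+s-r)\,\dd r,\\
Z_n'(s)&=\sum_{i+j=n}Z_i(s)\Big(V_j(s)+\int_0^\infty e^{-\theta y}P_j(s,y)\,\dd y\Big),
\end{align*}
where $*$ acts on the second variable. For $d=2$ we also have $V_n'(s)=P_n(s,0)+\sum_{i+j=n}V_i(s)V_j(s)$. The two terms account for the mass that crosses $y=0$ and for the case $y',y''\le0$.

These relations determine $P_n$ and $V_n$ recursively. In differential form the first one is $\partial_sP=\partial_yP+P*P+2VP$. Substitution shows that, as formal power series in $\zeta$,
\[
\sum_n\zeta^nP_n(s,y)=\zeta^2a(\zeta s)\,e^{\zeta b(\zeta s)y},\qquad\sum_n\zeta^nV_n(s)=\zeta v(\zeta s),
\]
where
\[
a'=a(b+2v),\quad b'=a,\quad a(0)=b(0)=1,\qquad
\begin{cases}v'=v^2+a,\ v(0)=1,&d=2,\\ v=0,&d\ge3.\end{cases}
\]
For $d\ge3$ the solution is $b(s)=\tan(s/2+\pi/4)$ and $a=(1+b^2)/2$, which explodes at $\pi/2$. For $d=2$ one checks that it is given by
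\[
b'=a=b^2(1+\log b),\qquad v=b(1+\log b),
\]
which explodes at $\int_1^\infty b^{-2}(1+\log b)^{-1}\,\dd b=s_2$. All Taylor coefficients at $0$ are nonnegative, and the solutions are real analytic on $[0,s_d)$. By Pringsheim's theorem, the series for $a$, $b$ and, if $d=2$, $v$ have radius of convergence $s_d$.

Now $P_n(s,y)\ge P_n(s,0)$, and the numbers $P_n(s,0)$ and $V_n(s)$ are the terms of the Taylor series of $a(s)$ and $v(s)$. This proves (2). For (1), choose $\zeta>1$ with $\zeta s<s_d$, and then $\theta>\zeta b(\zeta s)$. The sum $\sum_n\zeta^nZ_n(0)$ is finite, and
\[
\sum_j\zeta^j\Big(V_j(r)+\int_0^\infty e^{-\theta y}P_j(r,y)\,\dd y\Big)=\zeta v(\zeta r)+\frac{\zeta^2a(\zeta r)}{\theta-\zeta b(\zeta r)}
\]
is bounded for $r\in[0,s]$. Apply Gronwall's inequality to the partial sums of $\sum_n\zeta^nZ_n$.
\end{proof}

We return to the true weights. Given endpoints $(t_0,x_0)$ and $(t_{n+1},x_{n+1})$ at time distance $\tau$ and an $n$-chain $\xi$ between them, define
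\[
Q(\xi)=\frac{\prod_{i=1}^n\eps|z_i|\prod_{i=0}^ng(t_{i+1}-t_i,x_{i+1}-x_i)}{g(\tau,x_{n+1}-x_0)},\qquad Q^*(\xi)=\max_{\xi'\subseteq\xi}Q(\xi'),
\]
with $Q(\emptyset)=1$. We call $Q(\xi)$ the \emph{ratio} of $\xi$.

\begin{lemma}\label{bridge}
Assume \eqref{W}. Fix $s,\theta>0$ and $n\ge1$, and put $T=e^{s/A}$ and $p=q-2\theta A/d$. The following statements on integrals over $n$-chains hold uniformly in the endpoints.
\begin{enumerate}
\item For small $\eps$ and all $\tau>0$, we have $\int Q^p\,\dd\nu\le C_n\tau^{n\theta A}$.
\item $\limsup_{\eps\to0}\sup_{\tau\le T}\int Q^2(Q^*)^{p-2}\,\dd\nu\le(n+1)\sum_{i+j=n+2}Z_i(s)Z_j(s)$.
\item If $d\ge3$, then $\sup_{\tau\le T}\int(1\wedge Q^2)\,\dd\nu\to0$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(t,\cdot)^p$ is $p^{-d/2}(2\pi\kappa t)^{\theta A-1}$ times the heat kernel with diffusion constant $\kappa/p$. Hence
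\begin{equation}\label{onestep}
\iint(\eps|z|g(t,x))^p\,\dd x\,\la(\dd z)=A_p\,t^{\theta A-1},\qquad A_p=\eps^pm_\la(p)^pp^{-d/2}(2\pi\kappa)^{\theta A-1}.
\end{equation}
We have $A_p/A\to1$, because $A\log\eps\to0$ and $m_\la(p)\to m_\la(q)$.

Under $Q^p\,\dd\nu$, the time gaps $\tau_0,\dots,\tau_n$ have density $A_p^n\tau^{1-\theta A}\prod_i\tau_i^{\theta A-1}$ on the simplex. Given the gaps, the positions are those of a Brownian bridge with diffusion constant $\kappa/p$, and the marks are independent with law proportional to $|z|^p\la(\dd z)$. Split according to which gap is largest. That gap is at least $\tau/(n+1)$. For the other $n$ gaps substitute $u_i=A\log\tau_i$. On each of the $n+1$ pieces, the measure of the gaps is then at most
\begin{equation}\label{dom}
(n+1)(A_p/A)^n\prod_ie^{\theta u_i}\mathbf 1_{\{u_i<A\log\tau\}}\,\dd u_i .
\end{equation}
This proves (1).

For a subchain $\xi'$ with gaps $\tau'_j$,
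\[
\log Q(\xi')=\sum_{\xi_i\in\xi'}\log(\eps|z_i|)-\frac d2\Big(\sum_j\log(2\pi\kappa\tau'_j)-\log(2\pi\kappa\tau)\Big)-\frac{\chi(\xi')}2,
\]
where $\chi$ collects the Gaussian exponents. By Cauchy--Schwarz, $0\le\chi(\xi')\le\chi(\xi)$, and $p\chi(\xi)$ has the chi-square law with $nd$ degrees of freedom. The laws of $\log|z_i|$ are tight. The logarithm of a sum of gaps is within $\log(n+1)$ of the logarithm of the largest summand. Exactly one gap of $\xi'$ contains the largest gap of $\xi$, and it cancels $\log\tau$ up to a bounded error. So, with errors tending to zero in probability, uniformly in the gaps and the endpoints,
\[
\frac{2A}d\log Q=-\sum_iu_i+o(1),\qquad\frac{2A}d\log Q^*=G^\circ(u')+G^\circ(u'')+o(1).
\]
Here $u'$ and $u''$ list the $u_i$ on the two sides of the largest gap, each read from its endpoint inwards.

The integrand in (2) is $Q^p$ times $(Q/Q^*)^{2-p}\le1$. If $d=2$, then $2-p=\theta A$, so this factor tends to $\exp(-\theta(\sum_iu_i+G^\circ(u')+G^\circ(u'')))$. If $d\ge3$, then $2-p$ stays away from zero. The factor then tends to $0$ unless the full sets are maximizers for both $u'$ and $u''$, in which case $\sum_iu_i=-G^\circ(u')-G^\circ(u'')$. In both cases, \eqref{dom} and dominated convergence give (2).

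The integrand in (3) is $Q^p$ times $\min\{Q^{-p},Q^{2-p}\}\le1$. This factor tends to $0$ whenever $\sum_iu_i\ne0$, which proves (3).
\end{proof}

We record a consequence. Confine an $n$-chain $\xi$ to a time interval of length $T$, and freeze a nonempty set of its coordinates, which form a subchain $\xi'$. Then
\begin{equation}\label{section}
\int\big(w(\xi)/w(\xi')\big)^p\,\dd\nu(\xi\setminus\xi')\le C_n .
\end{equation}
Indeed, Lemma~\ref{bridge}(1) applies to each run of free points between two frozen ones, and \eqref{onestep} applies to the free points at either end. Freezing the first point and then integrating over it, we obtain
\begin{equation}\label{total}
\int_{\xi\text{ in }B_T}(T^{-d/2}w)^p\,\dd\nu\le C_nT^{\theta A}=C_ne^{\theta s},\qquad B_T=[0,T)\times[0,\sqrt T)^d .
\end{equation}

\subsection{Proofs for Section~\ref{S2}}

In the next lemma, $\Psi(\omega,\xi_0,\xi)$ is a kernel on $(n+1)$-chains $(\xi_0,\xi)$ that is predictable in $(\omega,\xi_0)$ for the filtration of $\mu$.

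\begin{lemma}\label{interp}
Let $1<p<2$, and let $\Psi$ vanish outside a deterministic set $\mathcal S$.
\begin{enumerate}
\item Suppose that a deterministic measurable rule splits each $(\xi_0,\xi)\in\mathcal S$ into $\xi_0$, a $k$-chain $\xi'$ and the remainder $\xi''$. Then
\[
\|I(\Psi)\|_p^p\le2^{(k+1)(2-p)}\iint\E\Big(\int\Psi^2\,\dd\nu(\xi'')\Big)^{p/2}\dd\nu(\xi')\,\dd\nu(\xi_0),
\]
where the inner integral is over those $\xi''$ that the rule pairs with $(\xi_0,\xi')$.
\item Suppose that every section of $\mathcal S$ in a nonempty set of coordinates of $\xi$, all other coordinates being frozen, has measure at most $\eta\le1$. Then
\[
\|I(\Psi)\|_p\le\big(2+C_n\eta^{1-1/p}\big)\Big(\int\E|\Psi|^p\,\dd\nu\Big)^{1/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By approximation, we may take $\Psi$ bounded and $\mathcal S$ of finite measure. All integrals can then be evaluated pathwise. We interpolate between $L^1$ and $L^2$ by the Riesz--Thorin theorem, which is valid for Hilbert-space-valued functions.

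(1) View $I$ as an operator on functions of $(\omega,\xi_0,\xi')$ with values in $L^2(\dd\nu(\xi''))$, after multiplication by the indicator of the admissible triples. By It\^o's isometry, its $L^2$-norm is at most $1$. For the $L^1$-norm, expand $\tilde\mu=\mu-\nu$ in the $k+1$ variables $\xi_0,\xi'$. By the Mecke formula \cite[Theorem~4.4]{LP}, each of the $2^{k+1}$ terms has $L^1$-norm at most
\[
\iint\E\big|I(\Psi(\xi_0,\xi',\cdot))\big|\,\dd\nu(\xi')\,\dd\nu(\xi_0).
\]
Here we used that, by predictability, adding the atoms $\xi_0,\xi'$ does not change $\Psi(\omega,\xi_0,\cdot)$. Given the past at time $t_0$, the inner integral has second moment $\int\Psi^2\,\dd\nu(\xi'')$. So the operator has $L^1$-norm at most $2^{k+1}$, and (1) follows.

(2) Write $I=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}I_J$. Here $I_J$ integrates $\xi_0$ against $\tilde\mu$, the coordinates in $J$ against $\nu$, and the others against $\mu$. Each $I_J$ has $L^1$-norm at most $2$. Inserting $\mu=\tilde\mu+\nu$ gives
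\[
I_J(\Psi)=\sum_{J'\supseteq J}I\Big(\int\Psi\,\dd\nu_{J'}\Big),
\]
where $\nu_{J'}$ acts on the coordinates in $J'$. By the isometry and Cauchy--Schwarz, a term with $J'\ne\emptyset$ has $L^2$-norm at most $\eta^{1/2}$ on kernels supported in $\mathcal S$. Thus $I_\emptyset$ has $L^2$-norm at most $1+2^n\eta^{1/2}$, and every other $I_J$ has $L^2$-norm at most $2^n\eta^{1/2}$. Interpolate each $I_J$ and sum over $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
Fix $s\in(s',s_d)$, take $\theta$ and $\zeta$ from Lemma~\ref{DRlem}(1), and let $T=e^{s/A}$. Fix $n\ge1$ and assume $\|\Phi\|_{p,\beta,c}=1$. Then $\cT^{n+1}\Phi(t,x)=I(\Psi)$ with
\[
|\Psi|=|\Phi(t_0,x_0)|\,\eps|z_0|\,g(t-t_0,x-x_0)\,Q(\xi),
\]
where $Q$ refers to the endpoints $(t_0,x_0)$ and $(t,x)$. Put $\tau=t-t_0$. We use $|x|-|x_0|\le|x-x_0|$, the Gaussian moment generating function and $\kappa c^2d\le\beta$ to get
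\begin{equation}\label{outer}
e^{-p\beta t+pc|x|}\iint\big(\eps|z_0|g(\tau,x-x_0)\big)^p\|\Phi(t_0,x_0)\|_p^p\,\dd x_0\,\la(\dd z_0)\le2^dA_p\tau^{\theta A-1}e^{-\beta\tau/2}.
\end{equation}
The integral of the right-hand side over $\tau>0$ converges to $2^de^{\theta s'}/\theta$, which does not depend on $n$. In the rest of the proof, norms include the weight $e^{-\beta t+c|x|}$, the constant $C$ is independent of $n$, and $o(1)$ refers to $\eps\to0$ with $n$ fixed.

Consider first the part of $\Psi$ with $\tau>T$. By Lemma~\ref{interp}(1) with $k=n$ and Lemma~\ref{bridge}(1), the $p$th power of its contribution is at most
\[
C_nA\int_T^\infty\tau^{(n+1)\theta A-1}e^{-\beta\tau/2}\,\dd\tau.
\]
This is $o(1)$, because $T^{\theta A}=e^{\theta s}$ and $\beta T\to\infty$.

Now let $\tau\le T$. The \emph{skeleton} of $\xi$ is the subchain $\xi'$ with $Q(\xi')=Q^*(\xi)$, ties being broken by a fixed ordering of the index sets. Let $\Psi_k$ be the part of $\Psi$ on which $\tau\le T$ and the skeleton has $k$ points, $0\le k\le n$. Define
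\[
U=\sup\int Q^2(Q^*)^{p-2}\,\dd\nu,\qquad\Theta_k=\sup\int\Big(\int Q(\xi'\cup\xi'')^2\,\dd\nu(\xi'')\Big)^{p/2}\dd\nu(\xi').
\]
The suprema are over endpoints with $\tau\le T$, and the inner integral is over those $\xi''$ for which $\xi'\cup\xi''$ has skeleton $\xi'$. By Lemma~\ref{interp}(1) and \eqref{outer},
\[
\|I(\Psi_k)\|_p^p\le C\,2^{(k+1)(2-p)}\Theta_k .
\]

\emph{The case $d=2$.} For $y\ge0$ and $h>0$ we have $y^{p/2}\le h^p+h^{p-2}y$. With $h=AQ(\xi')$ and Lemma~\ref{bridge}(1), this gives $\Theta_k\le C_nA^p+A^{p-2}U$. Since $2-p=\theta A$, both $A^{p-2}$ and $2^{(k+1)(2-p)}$ tend to $1$. Hence $\|I(\Psi_k)\|_p^p\le CU+o(1)$ for every $k$.

\emph{The case $d\ge3$.} Let $k<n$. The points of $\xi''$ in any one gap of the skeleton have ratio at most $1$ relative to the ends of that gap, since otherwise adding them would increase $Q$. The quotient $Q(\xi'\cup\xi'')/Q(\xi')$ is the product of these ratios. By Lemma~\ref{bridge}(3), the inner integral in $\Theta_k$ is therefore $o(1)Q(\xi')^2$. Lemma~\ref{bridge}(1) now gives $\Theta_k=o(1)$.

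Let $k=n$. Every run of consecutive points of $\xi$ then has ratio at least $1$ relative to its two neighbors, since deleting it cannot increase $Q$. By Lemma~\ref{bridge}(3), the hypothesis of Lemma~\ref{interp}(2) holds with $\eta=o(1)$. As $Q=Q^*$ on the support of $\Psi_n$, we obtain $\|I(\Psi_n)\|_p^p\le CU+o(1)$.

Lemmas~\ref{DRlem}(1) and \ref{bridge}(2) show that $U\le C(n+1)^2\zeta^{-n}+o(1)$. Summing over $k$, we conclude in both cases that
\[
\|\cT^{n+1}\Phi\|_{p,\beta,c}\le C(n+1)^3\zeta^{-n/q}+o(1),
\]
uniformly in $\Phi$ and $c$. Choose $n$ large and set $N=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $p_\eps=q-2\theta A/d$. Take $c=0$ under (F1) and $c=\sqrt{\beta/(\kappa d)}$ under (F2), where $\beta\to0$ is specified below. For small $\eps$ we have $p\le p_\eps$ and $\|Y_0\|_{p_\eps,\beta,c}<\infty$. If $\|Y\|_{p_\eps,\beta,c}<\infty$, then $\E|Y(t,x)|^p\le\mathrm{const}\cdot e^{p\beta t-pc|x|}$. Hence $\ov\ga(p)\le p\beta$ under (F1), and $\ov\la(p)^2\le(\beta/c)^2=\kappa d\beta$ under (F2).

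Let $\si(x)=x$ and $s'<s_d$, and take $\theta$ and $\beta=e^{-s'/A}$ as in Proposition~\ref{block}. By that proposition and \eqref{Young}, the series $\sum_{k\ge0}\cT^kY_0$ converges in $\|\cdot\|_{p_\eps,\beta,c}$. Its sum solves the equation and so equals $Y$. Let $s'\uparrow s_d$.

For general $\si$, take $\beta=e^{-1/(\theta A)}$. For small $\eps$, the constant in \eqref{Young} at $p_\eps$ is at most $C/\theta$, with $C$ independent of $\theta$. If $\theta$ is large, the map $\Phi\mapsto Y_0+\cT\si(\Phi)$ is thus a contraction for $\|\cdot\|_{p_\eps,\beta,c}$. Therefore $\limsup A\log\ov\ga(p)\le-1/\theta$, and likewise for $\ov\la(p)^2$.
\end{proof}

\subsection{Proofs for Section~\ref{S3}}

We will pair $Y$ with multiple integrals of an auxiliary Poisson measure $\mu'$ with intensity $\nu'=\dd t\,\dd x\,\la'(\dd z)$. A \emph{test kernel} is a bounded measurable function $\varphi\ge0$ on $n$-chains that depends on the marks only through $|z_1|,\dots,|z_n|$ and vanishes unless all points lie in a compact subset of $\R\times\R^d\times(\R\setminus\{0\})$. Let $F(\varphi)$ be the iterated integral of $\varphi\prod_i\sgn z_i$ with respect to $\mu'-\nu'$. It has moments of all orders.

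\begin{lemma}\label{couple}
Let $L_\si>0$ and $\la\ne0$. Put $\la'(\dd z)=\la(\dd z)+\la(-\dd z)$ and $\eps'=\eps L_\si/2$. On an extended probability space there is a Poisson measure $\mu'$ such that, for every test kernel with times in $(0,t)$,
\begin{equation}\label{pair}
\E[Y(t,x)F(\varphi)]=\int\varphi(\xi)\,Y_0(t_1,x_1)\,w'(\xi)\,g(t-t_n,x-x_n)\,\dd\nu',
\end{equation}
where $w'$ is the weight with $\eps'$ in place of $\eps$. If $\si(x)=x$, then \eqref{pair} also holds with $\mu'=\mu$, $\la'=\la$ and $\eps'=\eps$. If $\la=0$, it holds with $\la'=\delta_{|\rho|}$, $\eps'=\eps L_\si$ and a Gaussian white noise in place of $\mu'-\nu'$.
\end{lemma}

\begin{proof}
Let $\vartheta=L_\si Y/\si(Y)$, with $\vartheta=0$ where $Y=0$. This field is predictable, $|\vartheta|\le1$, and $\si(Y)\vartheta=L_\si Y$.

Using independent uniform labels, retain each atom $(s,y,z)$ of $\mu$ with probability $|\vartheta(s,y)|$, and give it the new mark $z\sgn\vartheta(s,y)$. The compensator of the retained atoms has a predictable density $D\in[0,1]$ with respect to $\nu'$. Add the atoms of an independent Poisson measure with intensity $\nu'$, each retained with probability $1-D$. The resulting measure $\mu'$ has the deterministic compensator $\nu'$, so it is Poisson in the enlarged filtration \cite[Theorem~II.4.8]{JS}.

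Write $F(\varphi)=\int H\sgn z\,\dd(\mu'-\nu')$, where $H(s,y,z)=F(\varphi(\cdot,(s,y,z)))$ is predictable and even in $z$. For fixed $(t,x)$, the variable $Y(t,x)$ is the terminal value of an $L^{p_*}$-martingale. So $\E[Y(t,x)F(\varphi)]$ is the expected covariation of the two martingales. Their common jumps are the retained atoms of $\mu$, and therefore
\begin{align*}
\E[Y(t,x)F(\varphi)]&=\E\int g(t-s,x-y)\,\eps\si(Y)z\cdot H\sgn(z\vartheta)\cdot|\vartheta|\,\dd\nu\\
&=\int g(t-s,x-y)\,\eps'|z|\,\E[Y(s,y)H(s,y,z)]\,\dd\nu' .
\end{align*}
Since $\E Y=Y_0$, induction on $n$ gives \eqref{pair}.

If $\si(x)=x$, the same computation works with $\mu'=\mu$. If $\la=0$, use the white noise $\sgn(\rho)\vartheta\,\dd W+(1-\vartheta^2)^{1/2}\,\dd\ov W$, where $\ov W$ is an independent copy of $W$.
\end{proof}

We may restrict $\la'$ to a symmetric compact subset of $\R\setminus\{0\}$. Since $Y_0\ge0$ under (F1) or (F2), we may also decrease $\eps'$ if we replace ``$=$'' by ``$\ge$'' in \eqref{pair}. \emph{Until the end of the proof of Proposition~\ref{seed} we drop the primes.} Thus $\la$ is a nonzero finite measure with compact support in $\R\setminus\{0\}$, the quantities $w$ and $A$ refer to the auxiliary noise, and all we use about $Y$ is \eqref{pair} with ``$\ge$''. We also fix an even integer $m\ge4$.

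A \emph{probe at scale $\tau$} is a test kernel supported on chains in $B_\tau=[0,\tau)\times[0,\sqrt\tau)^d$. Its \emph{response} is
\[
r(\varphi)=\tau^{-d/2}\int\varphi\,w\,\dd\nu .
\]
For a translate $B$ of $B_\tau$, we write $B+(k,j)$ for its shift by $(k\tau,j\sqrt\tau)$. Let
\[
\cK_R=\{(k,j)\in\mathbb Z\times\mathbb Z^d:2\le k\le R,\ |j|_\infty\le\sqrt k\}.
\]
There is $c_0=c_0(d,\kappa)\in(0,1]$ such that
\begin{equation}\label{heat}
g\ge c_0(k\tau)^{-d/2}\quad\text{from any point of $B$ to any point of $B+(k,j)$, for }(k,j)\in\cK_R .
\end{equation}

\begin{lemma}[Growth criterion]\label{crit}
There is $C_0=C_0(d,\kappa,m)$ with the following property. Suppose that a probe $\varphi$ at scale $\tau$ and nonnegative numbers $(\alpha_{k,j})_{(k,j)\in\cK_R}$ satisfy
\begin{equation}\label{criteq}
r(\varphi)\sum_{(k,j)\in\cK_R}\alpha_{k,j}k^{-d/2}\ \ge\ C_0\big(\|\alpha\|_2\|F(\varphi)\|_2+\|\alpha\|_m\|F(\varphi)\|_m\big)>0 .
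\end{equation}
Then, for all $p\ge m/(m-1)$, we have $\un\ga(p)\ge1/(R\tau)$ under (F1) and $\un\la(p)^2\ge1/(R\tau)$ under (F2).
\end{lemma}

\begin{proof}
Let $T=R\tau$ and $N=\lfloor t/(2T)\rfloor$, and put $B^0=(t,x)+B_\tau$. Denote by $F_B$ the variable $F(\varphi)$ for the probe translated to $B$. Define $H_0(B)=1$ and
\[
H_i(B)=\sum_{(k,j)\in\cK_R}\alpha_{k,j}\,F_{B-(k,j)}\,H_{i-1}(B-(k,j)).
\]
The $F_B$ are centered and independent, and $H_{i-1}(B)$ depends only on the noise at times before $B$. When ordered by time, the summands are therefore martingale differences. The Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Bur} and Minkowski's inequality give
\[
\|H_N(B^0)\|_m\le\big[C_m(\|\alpha\|_2\|F(\varphi)\|_2+\|\alpha\|_m\|F(\varphi)\|_m)\big]^N .
\]
Moreover, $H_N(B^0)=F(\psi)$ for a test kernel $\psi$ supported on chains in
\[
\mathcal D=[t/2,t)\times\{y:|y-x|_\infty\le(N+1)\sqrt T\}.
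\]
By \eqref{pair} and \eqref{heat},
\[
\E[Y(t,x)H_N(B^0)]\ge\Big(c_0\,r(\varphi)\sum\alpha_{k,j}k^{-d/2}\Big)^N\inf_{\mathcal D}Y_0 .
\]
H\"older's inequality now yields $\|Y(t,x)\|_p\ge(c_0C_0/C_m)^N\inf_{\mathcal D}Y_0$.

Under (F1), the infimum is at least $\inf f$ for every $x$. Under (F2), take $|x|=t/\sqrt T$. For large $t$ the infimum is then at least a positive multiple of $t^{-d/2}e^{-C_1t/T}$, where $C_1$ depends only on $d$ and $\kappa$. Choose $C_0$ such that $c_0C_0/C_m=e^{2C_1+2}$. Both claims follow.
\end{proof}

For $d\ge3$ we need a way to amplify probes. Let $X(\varphi)$ be the sum of $\varphi(\xi)$ over all chains $\xi$ of atoms of $\mu$. Then
\begin{equation}\label{FX}
\E F(\varphi)^m\le\E X(\varphi)^m .
\end{equation}
Indeed, each side is a sum of integrals indexed by the ways of identifying variables from different factors. On the right all identifications occur, by the Mecke formula. On the left only those occur that leave no variable alone \cite[Theorem~12.7]{LP}, and the integrands are the same up to sign.

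A \emph{family at scale $\tau$} is a finite collection of probes $\varphi_i$ at scale $\tau$, all on chains of the same length, together with \emph{labels} $h_i\in\R$ and numbers $\pi_i\ge0$ such that
\begin{equation}\label{family}
\E[X_i(1+X)^m]\le\pi_i,\qquad r(\varphi_i)\ge e^{h_i}\pi_i,\qquad\text{where }X_i=X(\varphi_i),\ X=\sum_iX_i .
\end{equation}
Its \emph{mass} is $\cM=\sum_ie^{qh_i}\pi_i$. We may discard members of a family. We may also reduce its mass by multiplying all $\varphi_i$ and $\pi_i$ by the same number in $(0,1]$.

\begin{lemma}[Amplification]\label{amp}
Let $d\ge3$. There is $\ell_0=\ell_0(d,\kappa,m)$ such that the following holds with $K=\ell_0^3$. Suppose that $\ell\ge\ell_0$ and that some family at scale $\tau$ has labels in $[\ell,2\ell]$ and mass at least $K/\ell$. Then \eqref{criteq} can be satisfied with a scale $\tau'$ and a range $R'$ such that $R'\tau'\le\tau e^{10\ell}$.
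\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$, $\kappa$ and $m$, and $\ell_0$ is taken large in terms of them.

\emph{Step 1: two operations.} Let $R$ be a power of $4$. The box $B_{R\tau}$ is tiled by $R^{1+d/2}=R^{qd/2}$ translates $B$ of $B_\tau$. Place a copy of the family in each of them, with total $X_B$. The $X_B$ are independent. Put $\Pi=\sum_i\pi_i$ and suppose that
\begin{equation}\label{rare}
R^{qd/2}\,\Pi\le1 .
\end{equation}
Since $\E(1+X)^m\le1+m\E[X(1+X)^{m-1}]\le1+m\Pi$, we have
\begin{equation}\label{prod}
\prod_B\E(1+X_B)^m\le e^m .
\end{equation}
We form two families at scale $R\tau$. In both of them the new total $X^{\rm new}$ satisfies $1+X^{\rm new}\le\prod_B(1+X_B)$, so the first condition in \eqref{family} follows from independence and \eqref{prod}.

\emph{Dilution} takes all copies of all $\varphi_i$, with the numbers $e^m\pi_i$ and the labels $h_i-\frac d2\log R-m$. The new mass is $e^{-(q-1)m}\cM$.

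\emph{Pairing} takes all tensor products of a copy of $\varphi_i$ in $B$ with a copy of $\varphi_{i'}$ in $B+(k,j)$, where $(k,j)\in\cK_R$ and both boxes lie in $B_{R\tau}$. By \eqref{heat}, such a product has response at least $c_0(kR)^{-d/2}r(\varphi_i)r(\varphi_{i'})$. We give it the number $e^m\pi_i\pi_{i'}$ and the label
\[
h_i+h_{i'}-\tfrac d2\log(kR)-m+\log c_0 .
\]
For $2\le k\le R/2$ there are at least $C^{-1}R^{qd/2}k^{d/2}$ admissible pairs of boxes at time distance $k$. Hence, for $R\ge4$, the new mass is at least
\[
C^{-1}\cM^2\sum_{2\le k\le R/2}k^{d/2-qd/2}=C^{-1}\cM^2\sum_{2\le k\le R/2}\frac1k\ \ge\ C^{-1}\cM^2\log R .
\]

\emph{Step 2: halving $\ell$.} Reduce the mass to $K/\ell\le\ell^2$. All families to which we apply Step~1 in this step have mass at most $C\ell^2\le e^{q\ell/2}$. If their labels are at least $h$, then \eqref{rare} holds as soon as $\frac d2\log R\le h-\ell/2$.

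Apply pairing with $\frac d2\log R\in[\ell/5,\ell/4]$. The new labels lie in $[\ell,4\ell]$, and the new mass is at least $C^{-1}K^2/\ell$. Some interval $[h,h+\ell/4]\subseteq[\ell,4\ell]$ carries a twelfth of it. Keep only those members. Since $K$ is large, we can reduce their mass to $2e^{(q-1)m}K/\ell$. Now apply dilution with $\frac d2\log R+m\in[h-3\ell/4,h-\ell/2]$.

The result is a family with labels in $[\ell/2,\ell]$ and mass $K/(\ell/2)$. Its scale is at most $\tau e^{3\ell}$. Repeating this step, we reach a family with labels in $[\ell',2\ell']$ and mass $K/\ell'$, where $\ell_0\le\ell'<2\ell_0$, at a scale at most $\tau e^{6\ell}$.

\emph{Step 3: the final probe.} Keep only the members with labels in an interval $[h,h+1]$ that carries mass at least $\ell_0/5$, where $\ell_0\le h\le4\ell_0$. Then
\[
e^{-q}\ell_0/5\le e^{qh}\Pi\le\ell_0^2,
\]
and in particular $e^{-qh}\le\Pi\le1$. Let $R\ge1$ be the largest power of $4$ satisfying \eqref{rare}. Then $R^{d/2}\le\Pi^{-1/q}\le e^h$, so $R\le e^{3\ell_0}$. Let $\varphi$ be the sum of all copies of all members. By \eqref{FX} and \eqref{prod}, we have $\|F(\varphi)\|_2\le\|F(\varphi)\|_m\le e$. On the other hand,
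\[
r(\varphi)\ge R^{-d/2}\,(R^{qd/2}\Pi)\,e^h\ge4^{-qd/2}(e^{qh}\Pi)^{1/q}\ge C^{-1}\ell_0^{1/q}.
\]
So \eqref{criteq} holds for large $\ell_0$, with $R'=2$ and $\alpha$ the indicator of $(2,0)$. Finally, $R'\tau'\le2\tau e^{6\ell+3\ell_0}\le\tau e^{10\ell}$.
\end{proof}

\begin{proposition}\label{seed}
Let $d\ge2$ and $s'>s_d$. For all small $\eps$, condition \eqref{criteq} can be satisfied with a scale and a range whose product is at most $e^{s'/A}$.
\end{proposition}

\begin{proof}
Choose $s>s_d$ and $\delta>0$ with $s+5d\delta<s'$, and let $\tau=e^{s/A}$. The length $n$ of the chains will be fixed before $\eps\to0$. We use \eqref{section} and \eqref{total} with $T=\tau$, $\theta=1$ and $p=q-2A/d$.

Parametrize an $n$-chain starting in $B_\tau$ by the relative position of its first point in the box, the marks, the variables $u_i=A\log(t_{i+1}-t_i)$, and the normalized increments $(x_{i+1}-x_i)/\sqrt{t_{i+1}-t_i}$. By the computation behind \eqref{onestep}, taken at the exponent $q$,
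\begin{equation}\label{param}
(\tau^{-d/2}w)^q\,\dd\nu=2\pi\kappa\,q^{d/2}A\ \dd u\otimes\mathsf P,
\end{equation}
where $\mathsf P$ is a probability law for the parameters other than $u$ that does not depend on $\eps$. Fix $u\in(-\infty,s)^{n-1}$. For $\mathsf P$-almost all values of the other parameters, the chain lies in $B_\tau$ for small $\eps$, and the subchain $\xi_S$ with index set $S$ satisfies
\begin{equation}\label{limit}
\frac{2A}d\log w(\xi_S)\to G_S(u).
\end{equation}

\emph{The case $d=2$.} Let $\cC$ be the set of $n$-chains in $B_\tau$ all of whose nonempty subchains have weight at most $\tau$. Let $\varphi=\tau^{-1}w\mathbf 1_\cC$. By \eqref{param}, \eqref{limit} and Fatou's lemma, for small $\eps$,
\[
r(\varphi)=\|F(\varphi)\|_2^2=\int\varphi^2\,\dd\nu\ge C^{-1}AV_n(s),
\]
with $C$ independent of $n$.

To bound the $m$th moment, we use the inequality
\[
\E\Big\|\int H\,\dd\tilde\mu\Big\|^m\le C_m\E\Big(\int\|H\|^2\,\dd\nu\Big)^{m/2}+C_m\int\E\|H\|^m\,\dd\nu
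\]
for predictable $H$ with values in a Hilbert space \cite[Theorem~1]{MR}. Apply it to the last variable of an iterated integral. Both terms on the right are then expressed through $m$th moments of Hilbert-space-valued iterated integrals of order $n-1$. By induction,
\[
\E F(\varphi)^m\le C_{n,m}\sum_{J\subseteq\{1,\dots,n\}}\int\Big(\int\varphi^2\,\dd\nu_{J^c}\Big)^{m/2}\dd\nu_J .
\]
On $\cC$ we have $\varphi^2\le(w(\xi)/\tau)^p\le(w(\xi)/w(\xi_J))^p$ for $J\ne\emptyset$. By \eqref{section} and \eqref{total}, all inner integrals are bounded, including $\int\varphi^2\,\dd\nu$. Hence $\|F(\varphi)\|_m\le C_{n,m}$.

Take $R=\lceil e^{\delta/A}\rceil$ and $\alpha_{k,j}=k^{-1}\mathbf 1_{\{k\ge\sqrt R\}}$. Then
\[
\sum\alpha_{k,j}k^{-1}=\|\alpha\|_2^2\ge C^{-1}\delta/A,\qquad\|\alpha\|_m\to0 .
\]
With $\Xi=r(\varphi)\|\alpha\|_2^2$, condition \eqref{criteq} becomes $\Xi\ge C_0(\sqrt\Xi+o(1))$. Since $\Xi\ge C^{-1}\delta V_n(s)$, Lemma~\ref{DRlem}(2) provides an $n$ for which this holds for all small $\eps$. Also $A\log(R\tau)\to s+\delta<s'$.

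\emph{The case $d\ge3$.} Let $\ell=d\delta/(2A)$. Let $\cC$ be the set of $n$-chains $\xi$ in $B_\tau$ such that
\[
\tfrac43\ell\le\log(\tau^{-d/2}w(\xi))\le\tfrac53\ell,\qquad w(\xi')\le Aw(\xi)\quad\text{for all }\emptyset\ne\xi'\subsetneq\xi .
\]
By \eqref{limit}, these conditions eventually hold if $u\in\Omega_n(s)$ and $G(u)-s\in(4\delta/3,5\delta/3)$. So \eqref{param} and Fatou's lemma give, for small $\eps$,
\begin{equation}\label{mass}
\int_\cC(\tau^{-d/2}w)^q\,\dd\nu\ge C^{-1}A\delta\inf_{y>0}P_n(s,y),
\end{equation}
with $C$ independent of $n$.

By Markov's inequality and \eqref{section}, a section of $\cC$ with some but not all coordinates frozen has measure at most $C_nA^p$. By \eqref{total}, $\nu(\cC)\le C_ne^{-p\ell}$. Let $\eta$ be the larger of these two bounds, so that $\eta\to0$.

Let $X=X(\mathbf 1_\cC)$. If the points of some $\xi\in\cC$ are added to $\mu$, then $X$ becomes $1+X'$, where $X'$ counts the chains in $\cC$ that use at least one atom of $\mu$. For $1\le j\le m$, the Mecke formula writes $\E(X')^j$ as a sum of at most $C_{n,m}$ integrals, one for each pattern of coincidences among $j$ chains and $\xi$. In each integral, integrate out the points that are new in the last chain, then those that are new in the one before, and so on. Every chain with new points contributes a factor at most $\eta$, and the first chain has a new point. Thus $\E(X')^j\le C_{n,m}\eta$, and $\E(2+X')^m\le2^{m+1}$ for small $\eps$, uniformly in $\xi$.

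For $i\in\mathbb Z$ let $\cC_i=\{\xi\in\cC:i\le\log(\tau^{-d/2}w(\xi))<i+1\}$. One more use of the Mecke formula shows that the nonempty sets $\cC_i$ define a family, with
\[
\varphi_i=\mathbf 1_{\cC_i},\qquad\pi_i=2^{m+1}\nu(\cC_i),\qquad h_i=i-(m+1)\log2 .
\]
For small $\eps$ its labels lie in $[\ell,2\ell]$. By \eqref{mass}, its mass satisfies $\ell\cM\ge C^{-1}\delta^2\inf_yP_n(s,y)$, with $C$ independent of $n$. By Lemma~\ref{DRlem}(2), we can fix $n$ so that this is at least $K$. Lemma~\ref{amp} completes the proof, because $A\log(\tau e^{10\ell})=s+5d\delta<s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Choose an even $m\ge4$ with $m/(m-1)\le p$. Take the auxiliary noise from Lemma~\ref{couple} and restrict its marks to a compact set of positive measure.

If $d\ge2$, then $\rho=0$ and $\la\ne0$. Decrease $\eps'$ until Proposition~\ref{seed} applies, and use Lemma~\ref{crit}.

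If $d=1$, let $\varphi$ be the indicator of the $1$-chains in $B_1$, and let $\alpha_{k,j}=k^{-1/2}$ on $\cK_R$. Then $\sum\alpha_{k,j}k^{-1/2}=\|\alpha\|_2^2\to\infty$ as $R\to\infty$, while $\|\alpha\|_m\le\|\alpha\|_2$. So \eqref{criteq} holds for large $R$. Lemma~\ref{crit} applies, and its proof is unchanged when the auxiliary noise is Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose $m$ as above, and let $A'$ be the quantity \eqref{A} for $\eps'$ and the restricted measure $\la'$. By Proposition~\ref{seed} and Lemma~\ref{crit},
\[
\liminf_{\eps\to0}A'\log\un\ga(p)\ge-s_d\quad\text{under (F1)},\qquad\liminf_{\eps\to0}A'\log\un\la(p)^2\ge-s_d\quad\text{under (F2)}.
\]
The quotient $A'/A$ does not depend on $\eps$. As the compact set of marks increases to $\R\setminus\{0\}$, it converges to $1$ if $\si(x)=x$, and to $2(L_\si/2)^q$ otherwise. This limit is $K_\si$.
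\end{proof}

\subsection{Proofs for Section~\ref{S4}}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\un\ga(p)\le\ov\ga(p)$ and $\un\la(p)\le\ov\la(p)$. For $\si(x)=x$, Theorems~\ref{upper} and \ref{lower} therefore show that $A$ times the logarithm of either exponent tends to $-s_d$, and that $A$ times the logarithm of either front tends to $-s_d/2$. Inserting \eqref{A} gives (1). For general $\si$, the same two theorems give (2).
\end{proof}

\end{document}
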